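\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Transcendence degree of immediate extensions]{A short proof of the
Blaszczok--Kuhlmann theorem on immediate extensions of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Blaszczok and Kuhlmann gave four criteria, each of which forces the maximal
immediate extensions of a valued field to be of infinite transcendence
degree, and also its completion when the value group has countable
cofinality. We derive all of them from one statement, proved by a short
Baire category argument: if a nontrivially valued field is maximal, or
complete with value group of countable cofinality, and has at most countable
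transcendence degree over a closed subfield, then it is algebraic of bounded
degree over that subfield. This shows that the transcendence degree in their
theorem is uncountable. It also settles the case that they left open for
transcendental extensions of maximal fields.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $vK$ and $Kv$ stand for the value group and the residue field of
a valued field $(K,v)$, and $(L|K,v)$ for an extension of valued fields.
Valuations are written additively and may have any rank. General references
are \cite{B,E,EP}.

If $vL=vK$ and $Lv=Kv$, then $(L|K,v)$ is an \textbf{immediate} extension.
Fields without proper immediate extensions are said to be \textbf{maximal},
and by a theorem of W.~Krull \cite{Kr}, every valued field has an immediate
extension of this kind. Its transcendence degree matters when one classifies
the valuations on rational function fields in several variables
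(see \cite{Ku}). The model case is $k((t))|k(t)$, where MacLane and
Schilling \cite{MS} constructed infinitely many algebraically independent
series. A.~Blaszczok and F.-V.~Kuhlmann developed this construction into a
proof of the following result, \cite[Theorem~1.1]{BK}, part of which had been
stated and used in \cite[Theorem~4.1]{Ku}. The superscript $h$ denotes
henselization.

\begin{theorem}[Blaszczok--Kuhlmann]\label{main}
Let $(L|K,v)$ be an extension of finite transcendence degree such that
$vL\neq\{0\}$, and let $p$ be the characteristic exponent of $Kv$. Suppose
that we are in at least one of these cases:
\sn
\underline{valuation-transcendental case}: \ some element of $vL/vK$ has
infinite order, or some element of $Lv$ is transcendental over $Kv$;
\sn
\underline{value-algebraic case}: \ the orders of the elements of $vL/vK$ are
unbounded, or $vL/vK$ has an infinite torsion subgroup $\Gamma/vK$ in which
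all orders are prime to $p$;
\sn
\underline{residue-algebraic case}: \ the degrees over $Kv$ of the elements
of $Lv$ are unbounded;
\sn
\underline{separable-algebraic case}: \ for some separable-algebraic
subextension $L_0|K$ of $L|K$, the extension $L_0^h|K^h$, formed inside a
henselization of $L$, is infinite.
\sn
Let $M$ be any maximal immediate extension of $(L,v)$ or, provided that $vL$
has countable cofinality, the completion of $(L,v)$. Then the transcendence
degree of $M|L$ is infinite. The proviso on $vL$ is met whenever there is
some $\gamma\in vL$ with $\gamma>vK$.
\end{theorem}

The proof in \cite{BK}, the only one known to us, builds series whose gaps
grow according to a double recursion. Their independence is obtained from
four axioms by Taylor expansion and induction on the number of variables. The
axioms then have to be verified for several different constructions,
depending on the case.

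We will give a proof that needs no series and treats all cases together. The
idea is to replace $K$ by its topological closure $C$ in $M$. Each of the
four cases prevents the elements of $L$ from having bounded degree over $C$,
so that everything follows from the next theorem. We will consider valued
fields $(M,v)$ such that
\begin{equation}\tag{$*$}
\begin{array}{l}
\text{$v$ is nontrivial on $M$, and $(M,v)$ is either maximal,}\\
\text{or complete with $vM$ of countable cofinality.}
\end{array}
\end{equation}

\begin{theorem}\label{bounded}
Let $(M,v)$ satisfy $(*)$, and let $C$ be a closed subfield such that the
transcendence degree of $M|C$ is at most countable. Then $M|C$ is algebraic,
and there is $N\in\N$ such that $[C(a):C]\leq N$ for all $a\in M$.
\end{theorem}

Both theorems are proved in Section~\ref{sectproof}. We obtain
Theorem~\ref{main} with ``uncountable'' in place of ``infinite''. On the
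other hand, the proof in \cite{BK} exhibits independent elements explicitly,
which ours does not.

For \emph{algebraic} extensions of complete fields, degree bounds of this
type are classical. In rank one they go back to A.~Ostrowski \cite{O}, and
the use of Baire category to obtain them is an idea of I.~Kaplansky
(cf.\ \cite{Ka2,Ka3}). Baire's theorem is also applied by M.~Temkin \cite{T}
to unions of chains of complete fields. The three lemmas of
Section~\ref{sectprel} are well known; we include their proofs so that the
reader can see that no hypothesis on the rank is needed. What we add is the
extension of the category argument to transcendental extensions and the
reduction of all four cases to it.

In \cite{BK} it is also asked which extensions $L$ of finite transcendence
degree of a maximal field $K$ can again be maximal. For transcendental $L|K$
with $vL/vK$ torsion and $Lv|Kv$ algebraic, \cite[Theorem~1.6]{BK} gives an
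answer if $Lv|Kv$ is separable and all orders in $vL/vK$ are prime to $p$.
The remaining case is left open there. In Section~\ref{sectmax} we will show
that no conditions on $vL/vK$ and $Lv|Kv$ are needed:

\begin{theorem}\label{maxext}
Let $(K,v)$ be maximal, and let $(L|K,v)$ be a transcendental extension of
finite transcendence degree such that $vL\neq\{0\}$. Then all maximal
immediate extensions of $(L,v)$ are of uncountable transcendence degree
over $L$.
\end{theorem}

\section{Preliminaries}\label{sectprel}
We write $\cO_M$ for the valuation ring of $(M,v)$. The \textbf{ball} of
radius $\gamma\in vM$ around $u\in M$ is the set
$\{y\in M\mid v(y-u)\geq\gamma\}$. It is equal to $u+c\,\cO_M$ if
$vc=\gamma$, and each of its elements is a center. For nontrivial $v$, the
balls form a basis of a Hausdorff field topology, and $M$ is
\textbf{complete} if every Cauchy net converges.

\subsection{Standard facts}
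The following results will be used without proof. Fact (F3) is
\cite[Theorem~4]{Ka1}; for the others, see \cite[Chapter~VI]{B} and
\cite{E,EP}.
\sn
\textbf{(F1)} \ For finite $(L|K,v)$ we have the fundamental inequality
$(vL:vK)[Lv:Kv]\leq [L:K]$. For arbitrary $(L|K,v)$, the rational rank of
$vL/vK$ is at most the transcendence degree of $L|K$.
\sn
\textbf{(F2)} \ The closure $C$ of a subfield $K$ of a nontrivially valued
field is a field, and $(C|K,v)$ is immediate (as for each $a\in C^\times$
there is $b\in K$ with $v(a-b)>va$). In particular, completions are immediate
extensions, so maximal fields are complete.
\sn
\textbf{(F3)} \ In a maximal field, every pseudo Cauchy sequence has a pseudo
limit. We need this only for sequences indexed by $\N$: if the values
$v(a_{n+1}-a_n)$ increase strictly, then there is $y$ such that
$v(y-a_n)=v(a_{n+1}-a_n)$ for all $n$.
\sn
\textbf{(F4)} \ The henselization of $K$ is algebraic over $K$ and unique up
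to valuation preserving isomorphism over $K$. Its valuation extends uniquely
to its algebraic closure. Inside a given henselian field, each subfield $K$
has exactly one henselization $K^h$, and if $F|K$ is algebraic, then $F^h$ is
the compositum $F.K^h$.

\subsection{Baire's theorem}

\begin{lemma}\label{baire}
If $(M,v)$ satisfies $(*)$ and is the union of closed sets $A_n$, $n\in\N$,
then some $A_n$ contains a ball.
\end{lemma}
\begin{proof}
Otherwise, each open set $M\setminus A_n$ meets every ball. So we can
successively choose balls $B_1\supsetneq B_2\supsetneq\ldots$ with
$B_n\cap A_n=\emptyset$, where the radius $\gamma_n$ of $B_n$ may be taken as
large as we like. If $vM$ has countable cofinality, we make the $\gamma_n$
cofinal in $vM$. Pick $a_n\in B_n\setminus B_{n+1}$. Then
\[
\gamma_n\leq v(a_m-a_n)<\gamma_{n+1}\qquad\text{for } m>n.
\]
If $M$ is maximal, let $y$ be a pseudo limit of $(a_n)_{n\in\N}$, using (F3).
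If not, then this is a Cauchy sequence in a complete field, and we let $y$ be
its limit. Either way, $v(y-a_n)\geq\gamma_n$ for all $n$. Hence $y$ lies in
every $B_n$ and thus in no $A_n$, a contradiction.
\end{proof}

\subsection{Linear independence over closed subfields}
The next proof is the usual one for the equivalence of norms on a
finite-dimensional space. It does not require $vC$ to be cofinal in $vM$, or
even nontrivial.

\begin{lemma}\label{open}
Let $C$ be a closed subfield of a complete nontrivially valued field $(M,v)$.
Then the $C$-linearly independent $r$-tuples form an open subset of $M^r$.
\end{lemma}
\begin{proof}
Let $e_1,\ldots,e_r$ be $C$-linearly independent. We show by induction on $r$
that there is $\delta\in vM$ such that
\begin{equation}\label{norm}
v\Bigl(\sum_j c_je_j\Bigr)\leq\delta+\min_j vc_j
\qquad\text{for all } c_1,\ldots,c_r\in C.
\end{equation}
For $r=1$, take $\delta=ve_1$. For $r>1$, let $W_i$ be the $C$-span of the
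$e_j$ with $j\neq i$. Suppose that a net in $W_i$ converges to $e_i$. The
induction hypothesis, applied to the differences of its members, shows that
its coordinates are Cauchy nets. These converge in $M$, and their limits lie
in $C$. This gives $e_i\in W_i$, which is false. Hence there is
$\delta\in vM$ such that $v(e_i+w)\leq\delta$ for all $i$ and all
$w\in W_i$. For each $i$ with $c_i\neq0$ we have
$\sum_j c_je_j\in c_i(e_i+W_i)$, and (\ref{norm}) follows.

Now assume that $v(e_j'-e_j)>\delta$ for all $j$. If $c_1,\ldots,c_r\in C$
are not all zero, then by (\ref{norm}), $\sum_j c_j(e_j'-e_j)$ has larger
value than $\sum_j c_je_j$. Therefore $\sum_j c_je_j'\neq0$.
\end{proof}

\subsection{Closures and henselizations}

\begin{lemma}\label{hens}
Let $K$ be a subfield of a nontrivially valued field $(M,v)$. Extend $v$ to
the algebraic closure $\tilde M$, and take $K^h$ inside $\tilde M$. If $b$
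lies in the closure of $K$ in $M$ and is separable-algebraic over $K$, then
$b\in K^h$.
\end{lemma}
\begin{proof}
Let $b'$ be a conjugate of $b$ over $K^h$. For $c\in K$ we have
$v(b'-c)=v(b-c)$ by the uniqueness of the extension in (F4), whence
$v(b-b')\geq v(b-c)$. So $v(b-b')$ exceeds every element of $vM$. But $vM$ is
cofinal in $v\tilde M$, as $v\tilde M/vM$ is a torsion group by (F1). Thus
$b'=b$. Since $b$ is separable over $K^h$, it lies in $K^h$.
\end{proof}

\section{Transcendence degree of maximal immediate extensions and
completions}\label{sectproof}
We begin with a lemma on sets of roots. Let $(M,v)$ satisfy $(*)$, and let
$C$ be a closed subfield. For $n\in\N$ and a finite-dimensional $C$-subspace
$V\neq\{0\}$ of $M$, define
\[
R(V,n):=\{y\in M\mid d_0+d_1y+\ldots+d_ny^n=0
\text{ for some } d_0,\ldots,d_n\in V, \text{ not all zero}\}.
\]

\begin{lemma}\label{roots}
a) \ The set $R(V,n)$ is closed in $M$.
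\sn
b) \ If $t\in M$ is transcendental over $C$, then $t^k\notin R(V,n)$ for some
$k\in\N$.
\end{lemma}
\begin{proof}
a) Let $e_1,\ldots,e_r$ be a basis of $V$. Then $y\notin R(V,n)$ if and only
if the tuple $(e_iy^j)_{1\leq i\leq r,\,0\leq j\leq n}$ is $C$-linearly
independent. This tuple depends continuously on $y$, and $M$ is complete by
$(*)$ and (F2). So the assertion follows from Lemma~\ref{open}.
\sn
b) Let $b_1,\ldots,b_s$ be a basis of the $C(t)$-vector space spanned by $V$.
Since $\dim_C V$ is finite, we can divide the $b_i$ by a common denominator
and then choose $k\geq 1$ so that the coordinates of all elements of $V$ are
polynomials in $t$ of degree less than $k$. Suppose that
$\sum_j d_jt^{kj}=0$ with $d_j=\sum_i g_{ij}(t)b_i\in V$. Then
$\sum_j g_{ij}(t)t^{kj}=0$ for each $i$. As $\deg g_{ij}<k$, different
summands involve different powers of $t$. Hence all $g_{ij}$ vanish, and so
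do all $d_j$.
\end{proof}

The separation of powers of $t$ in part b) is a familiar device, which also
occurs in \cite[Section~3]{BK}.

\begin{proof}[\textbf{Proof of Theorem~\ref{bounded}}]
Let $T$ be a transcendence basis of $M|C$. As $T$ is at most countable, the
ring $C[T]$ is the union of a chain
$C\subseteq V_1\subseteq V_2\subseteq\ldots$ of finite-dimensional
$C$-subspaces. Since $M|C(T)$ is algebraic,
\[
M=\bigcup_{n\in\N}R(V_n,n).
\]
By Lemma~\ref{roots}\,a) and Lemma~\ref{baire}, some $R(V_n,n)$ contains a
ball $u+c\,\cO_M$, where $c\neq0$. Put
$V:=\sum_{0\leq i,j\leq n}u^ic^jV_n$, which is again finite-dimensional. If
$f(X)$ is a nonzero polynomial of degree at most $n$ with coefficients in
$V_n$, then $f(u+cX)$ is one with coefficients in $V$. Consequently,
\begin{equation}\label{all}
\cO_M\subseteq R(V,n).
\end{equation}
As $\cO_M$ is closed under taking powers, Lemma~\ref{roots}\,b) shows that
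all of its elements are algebraic over $C$. Hence $M|C$ is algebraic, and
$C(V)|C$ is finite. By (\ref{all}), the elements of $\cO_M$ have degree at
most $N:=n\,[C(V):C]$ over $C$. Every other element of $M$ is the inverse of
one of them and so obeys the same bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Since $vM=vL$, the field $(M,v)$ satisfies $(*)$. Suppose that the
transcendence degree of $M|L$, and hence that of $M|K$, is at most countable.
We will show that none of the four cases holds.

Let $C$ be the closure of $K$ in $M$, and take $N$ as in
Theorem~\ref{bounded}. By (F2), $vC=vK$ and $Cv=Kv$. So (F1) gives
\[
(vC(a):vK)\,[C(a)v:Kv]\leq N\qquad\text{for all } a\in L.
\]
Thus all elements of $vL/vK$ have order at most $N$, and all elements of $Lv$
have degree at most $N$ over $Kv$. This rules out the
\underline{valuation-transcendental case}, the
\underline{residue-algebraic case}, and the first alternative of the
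\underline{value-algebraic case}.

For its second alternative, let $E|C$ be the maximal separable subextension
of $M|C$. Its finite subextensions are simple, so $[E:C]\leq N$. The
extension $M|E$ is purely inseparable, and it is trivial unless $K$ has
characteristic $p>1$. Hence the order of each element of $vM/vE$ is a power
of $p$. If $\Gamma/vK$ is a torsion subgroup of $vL/vK$ in which all orders
are prime to $p$, it follows that $\Gamma\subseteq vE$. Then
$(\Gamma:vK)\leq(vE:vC)\leq N$ by (F1), so $\Gamma/vK$ is finite.

In the \underline{separable-algebraic case}, (F4) allows us to take all
henselizations inside $\tilde M$, for a fixed extension of $v$. Let
$a\in L_0$. Its minimal polynomial $f$ over $C$ divides its minimal
polynomial over $K$. So the roots of $f$, and therefore its coefficients, are
separable-algebraic over $K$. By Lemma~\ref{hens}, $f\in K^h[X]$, whence
$[K^h(a):K^h]\leq\deg f\leq N$. Since the finite subextensions of $L_0|K$ are
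simple, $L_0^h=L_0.K^h$ is the directed union of the fields $K^h(a)$,
$a\in L_0$. Thus $[L_0^h:K^h]\leq N$, which rules out the last case. We
conclude that the transcendence degree of $M|L$ is uncountable.

It remains to check the statement about cofinality. If $\gamma>vK$ for some
$\gamma\in vL$, then the convex hull $H$ of $vK$ is a proper convex subgroup
of $vL$. The nontrivial ordered group $vL/H$ has no largest element. It is
torsion free and, by (F1), of finite rational rank, hence countable. So any
set of representatives for $vL/H$ is a countable cofinal subset of $vL$.
\end{proof}

\section{Transcendental extensions of maximal fields}\label{sectmax}
Over a maximal ground field there is no need to pass to the closure.

\begin{proof}[\textbf{Proof of Theorem~\ref{maxext}}]
Let $M$ be a maximal immediate extension of $(L,v)$. By (F2), the closure of
$K$ in $M$ is an immediate extension of the maximal field $K$, so $K$ is
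closed in $M$. As $M|K$ is not algebraic, Theorem~\ref{bounded} shows that
its transcendence degree is uncountable. Since that of $L|K$ is finite, the
same holds for $M|L$.
\end{proof}

Finally, we note that $M|C$ in Theorem~\ref{bounded} need not be finite. The
example is from \cite[Theorem~1.4]{BK}: if $C$ is a nontrivially valued
maximal field of characteristic $p>0$ with $[C:C^p]$ infinite, then
$M=C^{1/p}$ is maximal and of infinite degree over $C$. As in the last proof,
$C$ is closed in $M$.

\end{document}
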